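# A short proof that crossing plates must overlap

Claude

*Autonomous unpublished manuscript*

**Abstract.** Olbermann and Runa proved that deformations of a plate of thickness $h$, with energy $O(h^{1+\varepsilon})$ per unit thickness, cannot be injective almost everywhere if they converge to two interpenetrating surfaces. We give a short proof that uses no geometric rigidity, Lipschitz truncation or capacity. Its main step is that, by the Poincaré inequality and a volume count, the images of two disjoint low-energy cubes have separated centres of mass. The proof also gives the optimal energy threshold $o(h)$.

## 1. The theorem

Let $S\subset\mathbb R^2$ be open and bounded. Put
$$I_h=(-h/2,h/2),\qquad \Omega_h=S\times I_h,\qquad \Omega=\Omega_1 .$$
For $y\in W^{1,2}(\Omega;\mathbb R^3)$ write
$$\nabla_h y=(\partial_1y,\partial_2y,h^{-1}\partial_3y),\qquad \bar y(x)=\int_{I_1}y(x,t)\,dt .$$
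A map is *invertible almost everywhere* if it is injective outside a null set. For matrices, $|\cdot|$ and $\operatorname{dist}$ refer to the Frobenius norm, and $\|\cdot\|$ is the operator norm.

Let $U_1,U_2\subset S$ be disjoint simply connected Lipschitz domains, and let $u_i:U_i\to\mathbb R^3$ be Lipschitz. Passing to interiors, we take the $U_i$ to be open. Set $\hat U_1=\partial(U_1\times[0,1])$ and identify $U_1$ with $U_1\times\{0\}\subset\hat U_1$. For continuous $f:\hat U_1\to\mathbb R^3$ and $p\notin f(\hat U_1)$, let $\deg(f,p)$ be the Brouwer degree.

**Definition** ([1]). The map $u_2$ *interpenetrates* $u_1$ if $u_1$ has a Lipschitz extension $\hat u_1:\hat U_1\to\mathbb R^3$ such that:

(i) for at least two values of $k$, the set
$$\{x\in U_2:\ u_2(x)\notin\hat u_1(\hat U_1),\ \deg(\hat u_1,u_2(x))=k\}$$
has positive measure;

(ii) $\hat u_1(\hat U_1\setminus U_1)$ is disjoint from $u_1(U_1)$, and its closure is disjoint from $\overline{u_2(U_2)}$.

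**Theorem A** (Olbermann–Runa [1, Theorem 1]). *Suppose that $u_2$ interpenetrates $u_1$. Let $\varepsilon>0$, and let $y_h\in W^{1,2}(\Omega;\mathbb R^3)$, $h\to0$, satisfy*
$$\int_\Omega\operatorname{dist}^2(\nabla_hy_h,SO(3))<Ch^{1+\varepsilon},\qquad \bar y_h\rightharpoonup u_i\ \text{ in }W^{1,2}(U_i;\mathbb R^3),\quad i=1,2 .$$
*Then, for $h$ small enough, $y_h$ is not invertible almost everywhere.*

We prove the following stronger statement.

**Theorem B.** *Suppose that $u_2$ interpenetrates $u_1$. There is $c>0$, depending only on the $U_i$ and $u_i$, with the following property. Let $y_h\in W^{1,2}(\Omega;\mathbb R^3)$ be injective outside a measurable set $N_h\subset\Omega$, and suppose that $\bar y_h\rightharpoonup u_i$ in $L^2(U_i;\mathbb R^3)$ for $i=1,2$. Then*
$$\liminf_{h\to0}\ \frac1h\left(\int_\Omega\operatorname{dist}^2(\nabla_hy_h,O(3))+|N_h|\right)\ge c. \tag{1}$$

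Theorem A follows at once. If a subsequence were invertible almost everywhere, we could take $|N_h|=0$ along it. Since $SO(3)\subset O(3)$, the left side of (1) would vanish.

### Previous work and what is new

The difficulty in Theorem A is that an a.e. injective Sobolev map can open cavities and fill them with other material, as in the example of Müller and Spector [2]. The only previous proof I know of is the one in [1]. For later work on non-interpenetration in dimension reduction, see [3], which treats planar rods in the membrane regime and reviews the literature.

The proof in [1] first replaces $y_h$ by a Lipschitz truncation [4]. A degree argument and an isocapacitary inequality, derived from the theory of sets of finite perimeter, show that the mid-surfaces meet in a large set. This set is covered by balls, which are sorted by three partitions. On the good balls, the Friesecke–James–Müller rigidity theorem [5] and a Morrey-type estimate give uniform closeness to rigid motions. A second degree argument then produces an overlap.

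We keep the plan of [1]: find about $1/h$ contacts by a degree argument, and play their number against the energy. The simplification has three parts.

- A volume count (Lemma 1) replaces rigidity, the Morrey estimate and the second degree argument. We never show that the deformation is close to a rigid motion.
- Averages over cubes replace the Lipschitz truncation, and a single good/bad distinction suffices (Lemmas 2 and 3).
- Translates of one polygonal path replace capacity and the isoperimetric inequality (Lemma 4).

The statement improves as well. The bound $O(h^{1+\varepsilon})$ becomes $o(h)$, which is optimal (Section 3), and $SO(3)$ becomes $O(3)$, for which the rigidity theorem is false.

Averaging over cubes of side $h$ is standard in plate theory; compare [5]. The volume count combines an inequality of Ciarlet–Nečas type [6] with the idea of the bathtub principle [7, Theorem 1.14].

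### Standard facts used

**(P) Poincaré inequality.** If $Q$ is a unit cube and $f\in W^{1,2}(Q;\mathbb R^3)$ has mean $f_Q$, then
$$\int_Q|f-f_Q|^2\le\pi^{-2}\int_Q|\nabla f|^2 .$$
This follows by expanding $f$ in a cosine series.

**(A) Area inequality.** Let $D\subset\mathbb R^3$ be open, and let $z\in W^{1,1}(D;\mathbb R^3)$ be injective on a measurable set $G\subset D$. Then, for continuous $\varphi\ge0$,
$$\int_G\varphi(z)\,|\det\nabla z|\le\int_{\mathbb R^3}\varphi .$$
This is the area formula for approximately differentiable maps, with multiplicity at most one; see [8, 3.1.8 and 3.2.5] or [9]. The inequality holds for every representative of $z$ and does not require Lusin's condition (N).

**(D) Stability of the degree** [10, Chapter 1]. If
$$\sup|f'-f|+|p'-p|<\operatorname{dist}(p,f(\hat U_1)),$$
then $\deg(f',p')$ is defined and equals $\deg(f,p)$. In particular, $\deg(f,\cdot)$ is constant along paths that miss $f(\hat U_1)$.

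## 2. Proof of Theorem B

We work on the thin domain $\Omega_h$ and mostly drop the index $h$. The map $z(x,t)=y_h(x,t/h)$ is injective outside $N=\{(x,ht):(x,t)\in N_h\}$. Put
$$g=\max\{\operatorname{dist}(\nabla z,O(3)),\ \mathbf 1_N\},\qquad E=\int_{\Omega_h}g^2 .$$
The expression under the $\liminf$ in (1) is at least $E/h^2$. We may assume that the $\liminf$ is finite and pass to a subsequence attaining it. Then $E=O(h^2)$, and it suffices to prove that $E\ge ch^2$ for small $h$.

The singular values of $\nabla z$ differ from $1$ by at most $g$, and $(1-g)^3\ge1-3g$ for $0\le g\le1$. Hence, almost everywhere,
$$\|\nabla z\|\le1+g,\qquad |\nabla z|\le\sqrt3+g,\qquad 1\le\mathbf 1_{\Omega_h\setminus N}\,|\det\nabla z|+3g. \tag{2}$$

For $x\in S$ with $\operatorname{dist}(x,\partial S)>h$, define
$$Q(x)=(x,0)+I_h^3,\qquad w(x)=\frac1{h^3}\int_{Q(x)}z,\qquad \delta(x)=\left(\frac1{h^3}\int_{Q(x)}g^2\right)^{1/2}.$$
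Thus $w(x)$ is the centre of mass of the deformed cube. The map $w$ is $C^1$, and $\nabla w(x)$ is the mean of $(\partial_1z,\partial_2z)$ over $Q(x)$. By (2),
$$\|\nabla w\|\le1+\delta. \tag{3}$$
Call $x$ *good* if $\delta(x)\le1/100$, and *bad* otherwise.

### Good cubes stay apart

The Poincaré inequality concentrates the image of a good cube around its centre of mass, and there is no room there for a second one.

**Lemma 1.** *If $x,x'$ are good and $Q(x)\cap Q(x')=\emptyset$, then $|w(x)-w(x')|>h/4$.*

*Proof.* Replacing $z$ by $h^{-1}z(h\,\cdot)$, we may take $h=1$. Let $D=Q(x)\cup Q(x')$ and $r=|w(x)-w(x')|$, and let $p$ be the midpoint of $w(x)$ and $w(x')$. Apply (P) and (2) on each cube. Since $\sqrt3+\frac1{100}<\frac74$ and $\pi^2>9.8$,
$$\int_D|z-p|^2\le\frac2{\pi^2}\Big(\sqrt3+\frac1{100}\Big)^2+\frac{r^2}2\le\frac58+\frac{r^2}2 .$$
Let $\varphi(q)=\max\{0,\,1-2|q-p|^2\}$. Then
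$$\int_D\varphi(z)\ge2-2\int_D|z-p|^2\ge0.75-r^2 .$$
On the other hand, $0\le\varphi\le1$ and $\int_{\mathbb R^3}\varphi=2\sqrt2\,\pi/15<0.6$. So (2) and (A) give
$$\int_D\varphi(z)\le\int_{D\setminus N}\varphi(z)\,|\det\nabla z|+3\int_Dg\le0.6+0.06 .$$
Hence $r^2\ge0.09$, so $r>1/4$. ∎

### Contacts cost energy

Given sets $V\Subset U_1$ and $\Gamma\Subset U_2$ independent of $h$, define the *contact set*
$$K=\{x\in\Gamma:\ w(x)\in w(V)\}.$$
We take $h$ so small that the $3h$-neighbourhoods of $V$ and $\Gamma$ lie in $U_1$ and $U_2$, respectively. Choose a maximal family $x_1,\dots,x_m\in K$ whose cubes $Q(x_j)$ are pairwise disjoint.

**Lemma 2.** *We have $m\le CE/h^3$, with an absolute constant $C$.*

*Proof.* The cubes are disjoint, so at most $10^4E/h^3$ of the $x_j$ are bad.

For each good $x_j$, choose a *partner* $x_j'\in V$ with $w(x_j')=w(x_j)$. The cubes $Q(x_j')$ and $Q(x_j)$ are disjoint, since they lie over $U_1$ and $U_2$. Lemma 1 therefore shows that every partner is bad. Applied to two good points $x_j,x_k$, it also gives
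$$|w(x_j')-w(x_k')|>h/4\qquad(j\ne k). \tag{4}$$

Tile the plane by squares of side $h$. For a tile $T$ that contains a partner, let $2T$ be the concentric square of side $2h$, and put
$$e_T=\frac1{h^3}\int_{2T\times I_h}g^2 .$$
Then $\sum_Te_T\le4E/h^3$, and $\delta\le\sqrt{e_T}$ on $T$. Since $T$ contains a bad point, $100\sqrt{e_T}>1$. By (3), $w$ is Lipschitz on $T$ with constant $L=101\sqrt{e_T}>1$.

By (4), the partners in $T$ are more than $h/(4L)$ apart. Their number is therefore at most a constant times $L^2=101^2e_T$. Summing over $T$ bounds the number of good $x_j$ by a constant times $E/h^3$. ∎

### There are many contacts

**Lemma 3.** *As $h\to0$, $w\to u_i$ locally uniformly in $U_i$.*

*Proof.* Fix a closed disc $\Delta\subset U_i$, and let $\sigma=[x,x']\subset\Delta$ be a segment of length $\ell$. A given point of $\Omega_h$ belongs to $Q(s)$ for a set of $s\in\sigma$ of length at most $2h$. By Fubini's theorem, $\int_\sigma\delta^2\le2E/h^2$. Thus (3) and the Cauchy–Schwarz inequality give
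$$|w(x)-w(x')|\le\ell+(2\ell E/h^2)^{1/2}.$$
Since $E=O(h^2)$, the maps $w$ are equicontinuous on $\Delta$.

Also, $w$ is the convolution of $\bar y_h$ with the approximate identity $h^{-2}\mathbf 1_{I_h^2}$, so $w\rightharpoonup u_i$ in $L^2(\Delta)$. In particular the means of $w$ over $\Delta$ are bounded. The Arzelà–Ascoli theorem now gives uniform convergence to $u_i$ on $\Delta$. ∎

**Lemma 4.** *There are $V$, $\Gamma$ and $c_0>0$, depending only on the $U_i$ and $u_i$, such that $m\ge c_0/h$ for small $h$.*

*Proof.* By (i), there are $a,b\in U_2$ at which $\deg(\hat u_1,u_2(\cdot))$ is defined and takes different values. Join them by a polygonal path $\gamma\subset U_2$. Choose a closed disc $B$ centred at $0$, so small that $\Gamma:=\gamma+B\subset U_2$ and that this degree is defined and constant on each of $a+B$ and $b+B$.

By (ii), the compact set $\hat u_1^{-1}(u_2(\Gamma))$ lies in $U_1$. Let $V\Subset U_1$ be an open neighbourhood of it, and choose $\chi\in C_c(U_1)$ with $\chi=1$ on $V$. Define a continuous map on $\hat U_1$ by
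$$f=\hat u_1+\chi\,(w-u_1),$$
where the second term is extended by zero. Then $f=w$ on $V$. By Lemma 3, $f\to\hat u_1$ uniformly on $\hat U_1$, and $w\to u_2$ uniformly on $\Gamma$.

The compact sets $\hat u_1(\hat U_1\setminus V)$ and $u_2(\Gamma)$ are disjoint. So, for small $h$,
$$f(\hat U_1\setminus V)\cap w(\Gamma)=\emptyset. \tag{5}$$
By (D) and compactness of $B$, for small $h$ we also have
$$\deg(f,w(a+\tau))\ne\deg(f,w(b+\tau))\qquad\text{for all }\tau\in B .$$
Hence each path $w(\gamma+\tau)$ meets $f(\hat U_1)$. By (5), it meets $f(V)=w(V)$. In other words, $\gamma+\tau$ meets $K$ for every $\tau\in B$, that is,
$$B\subset K-\gamma=\{x-s:\ x\in K,\ s\in\gamma\}.$$

By maximality, every point of $K$ is within $2h$ of some $x_j$. So $B$ is covered by the $2h$-neighbourhoods of the $m$ polygonal paths $x_j-\gamma$. For $h\le1$, each has area at most $C_\gamma h$, where $C_\gamma$ depends only on $\gamma$. Therefore $|B|\le C_\gamma mh$. ∎

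Lemmas 2 and 4 give, for small $h$,
$$\frac{c_0}h\le m\le\frac{CE}{h^3}.$$
Thus $E\ge(c_0/C)\,h^2$. This proves Theorem B, and with it Theorem A. ∎

## 3. The threshold is optimal

**Proposition.** *Theorem A is false for $\varepsilon=0$.*

*Proof.* We pinch two perpendicular plates along the line where they cross. Take
$$U_1=(-1,1)^2,\qquad U_2=(2,0)+(-\tfrac12,\tfrac12)^2,\qquad S=U_1\cup U_2,$$
$$u_1(x)=(x_1,x_2,0),\qquad u_2(x)=(0,x_2,x_1-2).$$
Let $\hat u_1$ be the inclusion of $\hat U_1$ in $\mathbb R^3$. Then (ii) holds. The degree at $u_2(x)$ is $1$ for $x_1>2$ and $0$ for $x_1<2$. So $u_2$ interpenetrates $u_1$.

Let $R\in SO(3)$ be the rotation $R(q)=(-q_3,q_2,q_1)$, and set
$$P_h(x_1,x_2,t)=\big(x_1,\ x_2,\ t\min\{1,|x_1|/h\}\big),\qquad t\in I_h .$$
Define
$$y_h(x,t)=\begin{cases}P_h(x_1,x_2,ht),&x\in U_1,\\ R\,P_h(x_1-2,x_2,ht),&x\in U_2 .\end{cases}$$
Then $\bar y_h=u_i$ on $U_i$.

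Off the plane $x_1=0$, the map $P_h$ is injective and takes values in $\{|q_3|<|q_1|\}$. This set is disjoint from its image under $R$, so $y_h$ is invertible almost everywhere.

Finally, $\nabla_hy_h$ is bounded uniformly in $h$. It lies in $SO(3)$ outside the strips $|x_1|\le h$ and $|x_1-2|\le h$, whose volume in $\Omega$ is $O(h)$. Hence $\int_\Omega\operatorname{dist}^2(\nabla_hy_h,SO(3))=O(h)$. ∎

Without the pinching, the same two plates have zero energy, and the deformation is injective outside $N_h=\Omega\cap\{|x_1|<h/2\}$, which has volume $2h$. So the order $h$ in (1) is attained by each of the two terms separately.
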